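\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the uniform bound for a thermo-diffusive system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of La, Roquejoffre and Ryzhik that the solutions
to a thermo-diffusive system in the whole space stay bounded for all time if the reaction rate
grows sub-exponentially. The argument also recovers the later extensions to ignition and
super-exponential rates.
\end{abstract}

\section{Introduction}

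\subsubsection*{The system and the assumptions}

A fuel of concentration $u(t,x)$, burning at a rate that depends on the temperature $v(t,x)$, is described by
the system
\begin{equation}\label{system}
\begin{aligned}
&\partial_tu=\nu\Delta u-ug(v),\\
&\partial_tv=\kappa\Delta v+ug(v),
\end{aligned}
\qquad t>0,~~x\in\Rm^n,
\end{equation}
with diffusivities $\nu,\kappa>0$. We are interested in whether the temperature stays bounded as $t\to+\infty$.
Our only assumption on the initial conditions is that, for some $K>0$,
\begin{equation}\label{data}
0\le u_0(x)\le K,\qquad 0\le v_0(x)\le K,\qquad x\in\Rm^n.
\end{equation}
The rate $g$ is in $C^1([0,\infty))$, and there are $c_1,c_2,\vartheta,Z>0$ and $\rho\ge0$ such that
\begin{equation}\label{rate}
0\le g(v)\le c_2\exp(Zv^\rho)~~\hbox{for $v\ge0$},\qquad g(v)\ge c_1~~\hbox{for $v\ge\vartheta$}.
\end{equation}

We denote the heat release and the heat kernels by
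\[
q=ug(v),\qquad G_a(t,x)=(4\pi at)^{-n/2}e^{-|x|^2/(4at)}.
\]
By the standard local theory (see, for instance, \cite[Lemma 1.2]{W1}), there is a unique maximal solution
on an interval $[0,T_*)$ that is bounded on $[0,T]\times\Rm^n$ for each $T<T_*$. It is non-negative,
classical for $t>0$, and satisfies the Duhamel formulas
\begin{equation}\label{duhamel}
u(t)=e^{\nu t\Delta}u_0-\int_0^te^{\nu s\Delta}q(t-s)\,ds,\qquad
v(t)=e^{\kappa t\Delta}v_0+\int_0^te^{\kappa s\Delta}q(t-s)\,ds.
\end{equation}
Moreover, $T_*$ can be finite only if $v$ is unbounded. This is the solution we consider throughout.
As $u\ge0$ and $q\ge0$, the first formula in (\ref{duhamel}) gives
\begin{equation}\label{fuel}
0\le u(t,x)\le K,\qquad \int_0^t\!\int_{\Rm^n}G_\nu(s,x-y)q(t-s,y)\,dyds\le K.
\end{equation}

\subsubsection*{Earlier results: bounded domains}

In a bounded domain, Hollis, Martin and Pierre~\cite{HMP} obtained uniform bounds for polynomial rates by
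duality. The survey~\cite{P} describes the large literature that followed. Recently, Douaifia and
Abdelmalek~\cite{DA} reached the range $\rho<\kappa/(\kappa-\nu)$, with $\nu<\kappa$, for the Neumann problem in
smooth bounded convex domains. Their main tool is a logarithmic estimate that compares heat potentials with two
different diffusivities.

\subsubsection*{Earlier results: the whole space}

In $\Rm^n$ the amount of fuel may be infinite, and one has to control heat released at arbitrarily
large distances and arbitrarily long ago. Martin and Pierre~\cite{MP} noticed that this is easy if the fuel is
the faster component.
\begin{prop}\label{prop-mp}
If $\nu\ge\kappa$, then $v(t,x)\le K+(\nu/\kappa)^{n/2}K$ for all $0<t<T_*$ and $x\in\Rm^n$.
\end{prop}
{\bf Proof.} Insert the inequality $G_\kappa\le(\nu/\kappa)^{n/2}G_\nu$ into the formula (\ref{duhamel}) for $v$, and
use (\ref{fuel}).~$\Box$

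\medskip
For $\nu<\kappa$, Collet and Xin~\cite{CX} proved that $v=O(\log\log t)$ for power nonlinearities, and Herrero,
Lacey and Vel\'azquez~\cite{HLV} proved global existence for exponential ones. Chen and Qi~\cite{CQ} obtained a
uniform bound when $n=1$, $g(v)=v$, $u_0\equiv1$ and $v_0$ has compact support.

The first general uniform bound is due to La, Roquejoffre and Ryzhik~\cite{LRR}. They assume (\ref{data}), a
positive lower bound on $u_0+v_0$, and that $g$ is smooth, with $g(0)=0$ and
\begin{equation}\label{lrr}
c_1v\le g(v)\le c_2\exp(Zv^\rho),\qquad 0\le\rho<1.
\end{equation}
Their proof has two parts. A parabolic BMO estimate, the John--Nirenberg inequality and a local maximum principle
reduce the problem to the local averages of $v$. The averages are then bounded using the hair trigger effect,
Fisher--KPP spreading, and Schauder and Bernstein estimates. Leontev and Ryzhik~\cite{LR} kept the first part
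and replaced the second by a fuel loss lemma and a discrete Duhamel expansion over hot and cold regions. This
removed the lower bound on $u_0+v_0$ and allowed ignition rates, as in (\ref{rate}). Wang~\cite{W1} combined their
expansion with a finer BMO estimate to cover all $\rho<\kappa/(\kappa-\nu)$. He has also constructed solutions that
blow up for larger $\rho$, when $n=1$ and $\nu$ is close to $\kappa$~\cite{W2}.

\subsubsection*{The main result}

Our purpose is to prove the following theorem directly from the formula for the heat kernel.
\begin{thm}\label{thm-main}
Assume (\ref{data}) and (\ref{rate}), with $0\le\rho<1$. Then $T_*=+\infty$, and
\[
0\le u(t,x)\le K,\qquad 0\le v(t,x)\le C,\qquad\hbox{for all $t>0$ and $x\in\Rm^n$.}
\]
If $\nu\le\kappa$, the constant $C$ depends only on $n$, $K$ and the constants in (\ref{rate}). If $\nu>\kappa$,
it depends only on $n$, $K$ and $\nu/\kappa$.
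\end{thm}
As (\ref{lrr}) implies (\ref{rate}) with $\vartheta=1$, this contains Theorem 1.1 of~\cite{LRR}, and it also
contains the main result of~\cite{LR}. Note that the bound does not deteriorate as $\nu/\kappa\to0$. One application of H\"older's
inequality extends the proof to the range of~\cite{W1}.
\begin{thm}\label{thm-super}
If $\nu<\kappa$, the conclusion of Theorem~\ref{thm-main} holds for all $0\le\rho<\kappa/(\kappa-\nu)$, with a constant $C$
that also depends on $\nu/\kappa$.
\end{thm}

\subsubsection*{Outline of the proof and plan of the paper}

Let $M$ be the supremum of $v$ up to a given time, and let $v(t,x)$ be close to $M$. We follow the Gaussian averages
of $u$, $v$ and $q$ backward in time from $(t,x)$. In Section~\ref{sec-log} we show that the heat released at the time $t-s$
contributes to $v(t,x)$ at most an exact derivative plus $n/(2s)$ times the average of the fuel. The integral
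of $1/s$ diverges at both ends. At $s=0$ this costs only the logarithm of the largest reaction rate, which is $O(M^\rho)$.

The divergence at large $s$ is the real difficulty. In Section~\ref{sec-hot} we remove it by stopping at the time $s=\tau$
when the average of $v$ has dropped to $M/2$. Since $0\le v\le M$, the continuity of the heat kernel
forces $v\ge M/4$ in a whole parabolic cylinder of duration comparable to $\tau$. There we have $u\le q/c_1$,
so the fuel term is absorbed by the heat release itself. The outside of the cylinder has Gaussian mass $O(s/\tau)$, which
cancels the factor $1/s$. The result, in Section~\ref{sec-max}, is that $M\le C(1+M^\rho)$.
Theorem~\ref{thm-super} is proved in Section~\ref{sec-super}.

Several ingredients have predecessors. Testing against a solution of the backward heat equation is classical in this
subject~\cite{HMP,P}. The inequality (\ref{liyau}) below is the simplest case of the Li--Yau inequality~\cite{LY}, and its
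consequence (\ref{key}) may be seen as a differential form of the smoothed Martin--Pierre
estimate in~\cite[Lemma 2.1]{LR}. The loss of fuel in hot regions is central to both~\cite{LRR} and~\cite{LR}, and a
logarithmic estimate is used to close the argument in~\cite{DA}. What shortens the proof is the
choice of $\tau$ in terms of the maximum, together with the absorption of the fuel term. No estimate from these papers is assumed.

\medskip
{\bf Notation.} We write $\log_+r=\max(\log r,0)$. In the rest of the paper $\nu\le\kappa$, a time $T\in(0,T_*)$ is fixed, and
\[
M=\sup_{[0,T]\times\Rm^n}v<+\infty,\qquad \Lambda=c_2\exp(ZM^\rho).
\]
Thus $0\le q\le K\Lambda$ on $[0,T]\times\Rm^n$. Given a point $(t,x)\in(0,T]\times\Rm^n$, we set
\begin{equation}\label{average}
\av{f}_s=\int_{\Rm^n}G_\kappa(s,x-y)f(t-s,y)\,dy,\qquad 0<s\le t.
\end{equation}

\section{A logarithmic bound on the heat release}\label{sec-log}

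The first step uses only the equation for the fuel.
\begin{lem}\label{lem-log}
For all $0<s<t$ we have
\begin{equation}\label{key}
\av{q}_s\le\frac{d}{ds}\av{u}_s+\frac{n}{2s}\av{u}_s.
\end{equation}
As a consequence, for all $0<\sigma<t$,
\begin{equation}\label{logbound}
\int_0^\sigma\av{q}_s\,ds\le2K+\frac{nK}{2}\log_+(\Lambda\sigma).
\end{equation}
\end{lem}
{\bf Proof.} The heat kernel satisfies
\begin{equation}\label{liyau}
\partial_sG_\kappa(s,z)=\kappa\Delta G_\kappa(s,z)=\Big(\frac{|z|^2}{4\kappa s^2}-\frac{n}{2s}\Big)G_\kappa(s,z)\ge-\frac{n}{2s}G_\kappa(s,z).
\end{equation}
We test the equation $\partial_tu=\nu\Delta u-q$ against this kernel, which is legitimate because $u$ and $q$ are bounded.
Moving the Laplacian onto the kernel gives
\[
\frac{d}{ds}\av{u}_s=\av{q}_s+\Big(1-\frac\nu\kappa\Big)\int_{\Rm^n}\kappa\Delta G_\kappa(s,x-y)\,u(t-s,y)\,dy
\ge\av{q}_s-\frac{n}{2s}\av{u}_s.
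\]
We used (\ref{liyau}), $u\ge0$ and $0\le1-\nu/\kappa\le1$ in the last step. This is (\ref{key}).

Next, let $r=\min(\sigma,1/\Lambda)$. On $(0,r)$ we use $q\le K\Lambda$, and on $(r,\sigma)$ we integrate (\ref{key}), recalling
that $0\le\av{u}_s\le K$:
\[
\int_0^r\av{q}_s\,ds\le K,\qquad\int_r^\sigma\av{q}_s\,ds\le K+\frac{nK}{2}\log\frac{\sigma}{r}.
\]
As $\sigma/r=\max(1,\Lambda\sigma)$, the sum of these bounds is (\ref{logbound}).~$\Box$

\section{From a hot point to a hot cylinder}\label{sec-hot}

We now turn to the equation for the temperature. The next lemma selects a time interval that supplies a fixed
fraction of the maximum, and on which the fuel is controlled by the heat release.
\begin{lem}\label{lem-hot}
Suppose that $M\ge4\max(K,\vartheta)$ and $v(t,x)\ge3M/4$. Then there is $\tau\in(0,t)$ such that
\begin{equation}\label{lower}
\int_0^\tau\av{q}_s\,ds\ge\frac M4,
\end{equation}
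and, with a constant $C_n$ that depends only on the dimension,
\begin{equation}\label{absorb}
\av{u}_s\le\frac{1}{c_1}\av{q}_s+C_nK\frac{s}{\tau},\qquad\hbox{for all $0<s\le\tau$.}
\end{equation}
\end{lem}
{\bf Proof.} {\bf Step 1. The choice of $\tau$.} The Duhamel formula on $[t-s,t]$ reads
\[
\av{v}_s=v(t,x)-\int_0^s\av{q}_{s'}\,ds'.
\]
Thus $\av{v}_s$ is continuous in $s$ and tends to $v(t,x)\ge3M/4$ as $s\to0$, while $\av{v}_t\le K\le M/4$ by (\ref{data}).
We choose $\tau\in(0,t)$ so that $\av{v}_\tau=M/2$. Then (\ref{lower}) holds.

{\bf Step 2. The hot cylinder.} Let $0\le s<\tau$. We use the Duhamel formula on $[t-\tau,t-s]$ and drop the non-negative
source. As $0\le v\le M$ and $\av{v}_\tau=M/2$, we get
\[
v(t-s,y)\ge\int_{\Rm^n}G_\kappa(\tau-s,y-z)v(t-\tau,z)\,dz
\ge\frac M2-M\big\|G_\kappa(\tau-s,y-\cdot)-G_\kappa(\tau,x-\cdot)\big\|_{L^1}.
\]
By scaling, the last norm equals $\|G_1(1-s/\tau,w-\cdot)-G_1(1,\cdot)\|_{L^1}$, with $w=(y-x)/\sqrt{\kappa\tau}$. It tends to
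zero as $(s/\tau,w)\to0$. Hence, there is $\delta\in(0,1)$, depending only on $n$, such that
\begin{equation}\label{cylinder}
v(t-s,y)\ge\frac M4\ge\vartheta,\qquad\hbox{for $0\le s\le\delta\tau$ and $|y-x|^2\le\delta\kappa\tau$.}
\end{equation}

{\bf Step 3. The fuel.} If $s\le\delta\tau$, then (\ref{cylinder}) and Chebyshev's inequality give
\[
\av{{\bf 1}_{\{v<\vartheta\}}}_s\le\frac{1}{\delta\kappa\tau}\int_{\Rm^n}|z|^2G_\kappa(s,z)\,dz=\frac{2ns}{\delta\tau}.
\]
The same bound holds for $\delta\tau<s\le\tau$, since its right side then exceeds one. Finally, (\ref{rate}) and (\ref{fuel}) imply the
pointwise inequality $u\le q/c_1+K{\bf 1}_{\{v<\vartheta\}}$. Averaging it gives (\ref{absorb}), with $C_n=2n/\delta$.~$\Box$

\section{A bound on the maximum}\label{sec-max}

{\bf Proof of Theorem~\ref{thm-main}.} In view of (\ref{fuel}) and Proposition~\ref{prop-mp}, it suffices to take $\nu\le\kappa$ and bound $M$
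independently of $T$. We may assume that $M\ge4\max(K,\vartheta)$. Pick $(t,x)\in(0,T]\times\Rm^n$ with $v(t,x)\ge3M/4$, take $\tau$ from
Lemma~\ref{lem-hot}, and set
\[
\sigma=\min(\tau,n/c_1).
\]
If $\sigma<s<\tau$, then $n/(2c_1s)\le1/2$, so that (\ref{key}) and (\ref{absorb}) give
\[
\av{q}_s\le\frac{d}{ds}\av{u}_s+\frac12\av{q}_s+\frac{nC_nK}{2\tau}.
\]
We absorb the middle term into the left side and integrate, using $0\le\av{u}_s\le K$:
\[
\int_\sigma^\tau\av{q}_s\,ds\le(2+nC_n)K.
\]
This is also true, trivially, if $\sigma=\tau$. Together with (\ref{lower}), it shows that
\begin{equation}\label{reduction}
\frac M4\le(2+nC_n)K+\int_0^\sigma\av{q}_s\,ds.
\end{equation}
Since $\Lambda\sigma\le(nc_2/c_1)\exp(ZM^\rho)$, we deduce from (\ref{logbound}) that
\[
\frac M4\le(4+nC_n)K+\frac{nK}{2}\Big(\log_+\frac{nc_2}{c_1}+ZM^\rho\Big).
\]
As $\rho<1$, this bounds $M$ in terms of $n$, $K$ and the constants in (\ref{rate}). The bound does not depend on $T<T_*$,
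so $T_*=+\infty$, and the proof is complete.~$\Box$

\section{Super-exponential reaction rates}\label{sec-super}

The assumption $\rho<1$ was not used in deriving (\ref{reduction}). To go further, we only need to lower the power of the
logarithm in (\ref{logbound}). A logarithmic estimate with the same range of powers appears, for bounded domains, in~\cite{DA}.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm-super}.} As $\rho(1-\nu/\kappa)<1$, we may fix $\theta\in(0,\nu/\kappa)$ such that $\rho(1-\theta)<1$.
Define $\mu\in(\kappa,+\infty)$ by
\[
\frac1\kappa=\frac\theta\nu+\frac{1-\theta}{\mu},\qquad\hbox{so that}\qquad
G_\kappa=A\,G_\nu^\theta G_\mu^{1-\theta},\qquad A=\Big(\frac{\nu^\theta\mu^{1-\theta}}{\kappa}\Big)^{n/2}.
\]
The proof of Lemma~\ref{lem-log} did not involve the equation for $v$. Therefore, (\ref{logbound}) remains true when the
kernel $G_\kappa$ in (\ref{average}) is replaced by $G_\mu$. We apply H\"older's inequality with respect to the measure $q(t-s,y)\,dyds$ on
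$(0,\sigma)\times\Rm^n$. Bounding the integral of $G_\nu$ by (\ref{fuel}), and that of $G_\mu$ by (\ref{logbound}), we obtain
\[
\int_0^\sigma\av{q}_s\,ds\le AK\Big(2+\frac n2\log_+(\Lambda\sigma)\Big)^{1-\theta}.
\]
Now (\ref{reduction}) gives $M\le C(1+M^{\rho(1-\theta)})$, where $C$ depends only on $n$, $K$, $\nu/\kappa$ and the constants
in (\ref{rate}). Since $\rho(1-\theta)<1$, we conclude as before.~$\Box$

\end{document}
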